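# Fundamental classes of derived stacks by cospecialization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Khan's theorem that quasi-smooth morphisms of derived Artin stacks carry bivariant fundamental classes satisfying base change, functoriality, excess intersection and Grothendieck–Riemann–Roch. The proof rests on one observation: a class on the normal deformation determines its general fibre through its special fibre. No double deformation is needed, and the same observation shows that the fundamental classes are unique.

## Introduction

This paper reproves the main theorem of [Kh1], the construction of fundamental classes for quasi-smooth morphisms. We keep its full generality: higher derived Artin stacks, non-representable morphisms, and integral, possibly non-oriented, coefficients.

### 0.1. Fundamental classes

Let $\mathbf D$ be a topological weave extended to derived Artin stacks, for instance $\mathbf D=\mathrm{SH}$. The four properties of $\mathbf D$ that we use are listed in Appendix A.

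A perfect complex $L$ on $X$ of Tor-amplitude $\le1$ has a vector bundle stack $N(L)=\mathbf V_X(L[-1])$. Its zero section defines the Thom twist $\mathbf 1\langle L\rangle=0^!\mathbf 1_{N(L)}$.

**Theorem A.** *One can attach to every quasi-smooth morphism $f:X\to Y$ of derived Artin stacks a morphism*
$$[f]=[X/Y]:\mathbf 1_X\langle L_f\rangle\longrightarrow f^!\mathbf 1_Y$$
*such that the following hold, with canonical homotopies.*

1. *Normalization. If $f$ is the zero section of $N(L)$, then $[f]$ is the identity of $0^!\mathbf 1$.*
2. *Base change. If $f'$ is the base change of $f$ along $b:Y'\to Y$, then $b^*[f]\simeq[f']$.*
3. *Functoriality. If $g:Y\to Z$ is also quasi-smooth, then $[f]\circ[g]\simeq[gf]$.*
4. *Poincaré duality. If $f$ is smooth, then $[f]$ is invertible.*
5. *The excess intersection formula (Theorem 3.8).*
6. *The Grothendieck–Riemann–Roch formula (Theorem 3.9).*

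*Properties 1 and 2 determine the classes up to homotopy.*

For a ring coefficient $F$, composing with the unit $\mathbf 1\to F$ gives a point of
$$\mathrm C^{\mathrm{BM}}_\bullet(X/Y;F)\langle-L_f\rangle=\operatorname{Maps}(\mathbf 1\langle L_f\rangle,f^!F).$$
This preserves products and base change, so the formulas hold for every $F$. For $F=\mathbf Z^{\mathrm{mot}}$ we obtain $[X/Y]\in\mathbf z_d(X/Y)$, where $d=\operatorname{rk}L_f$.

Apart from uniqueness, Theorem A is [Kh1, Constr. 3.6, Thms. 3.12, 3.13, 3.23, Prop. 3.15]. We do not revisit the applications deduced from it there, or the independent comparison with Kresch's Chow groups.

### 0.2. Cospecialization

The normal deformation $\tilde f:X\times\mathbf A^1\to D_f$ has fibre $f$ at $1$. Its fibre at $0$ is the zero section of $N(L_f)$. We define $[f]$ by transport from $0$ to $1$, and it follows at once that
$$c_1\simeq[f]\cdot c_0$$
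for *every* class $c$ on $\tilde f$ with constant twist (Proposition 3.2). Normalization, functoriality and excess intersection each follow by choosing a suitable $c$.

This removes four ingredients of the proof in [Kh1]:

- the double deformation, together with the arguments imported from [DJK, §3.2];
- the boundary map and the class $\{t\}$ that define specialization;
- homotopy invariance for vector bundle stacks, since we only use it for $\mathbf A^1$;
- the isomorphism $f^!\mathbf 1\simeq\mathbf 1\langle L_f\rangle$ for smooth $f$ and its compatibility with composition, which are now conclusions.

We also do not quote the algebraicity of $D_f$ from [HKR]. The case we need is proved in Lemma 1.1.

### 0.3. Prior work

The stack $D_f$ and its description as a Weil restriction are due to Khan and Rydh. Hekking–Khan–Rydh [HKR] prove much more general algebraicity theorems, also by constructing atlases. Section 1 is a direct account of the quasi-smooth case and contains no new statement.

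For regular embeddings of complex varieties, the definition of Gysin maps by cospecialization goes back to Verdier [Ve, §8]. Maxim–Saito–Schürmann [MSS, §2.2] write it as a zigzag between the fibres at $0$ and $1$, and Construction 3.1 is its analogue in a weave. Extending the Thom class over the deformation space is an idea of [BFM, Ch. IV]. Lemma 2.1 is an elementary case of the contraction lemma (cf. [Sp]). The proof of Theorem 3.7 follows the strategy of Clausen–Scholze, as developed in [Za, §4.2].

Our contribution is to deduce the whole theorem from Proposition 3.2, and in particular to prove functoriality in a one-parameter family. The proofs in [DJK] and [Kh1] use a double deformation. Iterated deformations also underlie [Ta] and [DFJ], which treat non-$\mathbf A^1$-invariant theories and higher coherences respectively. We address neither of those questions.

### Conventions

Schemes, stacks and fibre products are derived, and grading is homological. We write $L_f$ for the cotangent complex and $\mathbb T_f$ for its dual. The coordinate on $\mathbf A^1$ is $t$. A subscript $0$ or $1$ denotes the fibre at that value of $t$, and $p$ denotes any projection $X\times\mathbf A^1\to X$. A square is *classically cartesian* if it is cartesian on classical truncations.

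## 1. The normal deformation

### 1.1. Stacks

We use the $n$-geometric stacks of [TV, §§1.3.3–1.3.4]. Thus $(-1)$-geometric means affine, and Artin means $n$-geometric for some $n$. We need three standard facts.

- **(G1)** The $n$-geometric stacks are closed under fibre products. For $n\ge1$, a stack covered by $n$-geometric stacks through smooth $(n-1)$-representable morphisms is $n$-geometric.
- **(G2)** A morphism $f$ of Artin stacks, locally of finite presentation, is smooth (resp. quasi-smooth) if and only if $\mathbb T_f$ is connective (resp. $(-1)$-connective).
- **(G3)** An affine scheme quasi-smooth over an affine scheme $B$ is Zariski-locally the zero fibre of a morphism $\mathbf A^a_B\to\mathbf A^b_B$ (cf. [KR, 2.3.14]).

### 1.2. Normal bundles

For $L$ perfect of Tor-amplitude $\le1$ on $X$, the stack $N(L)$ classifies pairs consisting of $x:T\to X$ and a map $x^*L\to\mathcal O_T[1]$. It is Artin, and the projection $\pi:N(L)\to X$ is smooth. The *normal bundle* of a quasi-smooth morphism $f$ is $N_f=N(L_f)$.

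### 1.3. Weil restriction

For $T$ affine over $\mathbf A^1$, let $\iota:T_0\to T$ be the zero fibre. There is an exact triangle
$$\mathcal O_T\xrightarrow{\ t\ }\mathcal O_T\longrightarrow\iota_*\mathcal O_{T_0}.\tag{1.a}$$
In particular $\iota_*$ preserves perfect complexes. It also preserves connectivity.

For a stack $X$, define a stack $R(X)$ over $\mathbf A^1$ by $R(X)(T)=X(T_0)$. The functor $R$ preserves limits. Restriction along $\iota$ gives a morphism $X\times\mathbf A^1\to R(X)$.

**Lemma 1.1.** *Let $f:X\to Y$ be quasi-smooth and $n$-representable. Then $R(f)$ is $(n+2)$-representable and locally of finite presentation. Its tangent complex at $x:T_0\to X$ is $\iota_*x^*\mathbb T_f$. Hence $R(f)$ is quasi-smooth, and it is smooth if $f$ is.*

*Proof.* The trivial square-zero extension of $T$ by a connective module $M$ has as zero fibre the trivial extension of $T_0$ by $\iota^*M$. Relative derivations at $x$ therefore form the space
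$$\operatorname{Maps}(x^*L_f,\iota^*M)\simeq\operatorname{Maps}(\mathcal O_T,\iota_*x^*\mathbb T_f\otimes M).$$
This computes the tangent complex. By (G2), only the first assertion remains.

We induct on $n$. After base change along an affine $S\to R(Y)$, we may assume $Y=S_0$. We must show that $R_S(X)=R(X)\times_{R(S_0)}S$ is $(n+2)$-geometric and locally of finite presentation over $S$.

*Coverings.* If a nonempty family $U_i\to X$ is a covering, then so is $R_S(U_i)\to R_S(X)$. Indeed, a morphism $T_0\to X$ lifts to the $U_i$ on some affine étale cover of $T_0$. Each member of this cover extends to an étale $T$-scheme, by lifting its equations and inverting the Jacobian. These schemes cover $T$ together with the open set $\{t\neq0\}$, on which there is nothing to lift.

*The case $n=-1$.* By (1.a), the morphism $\mathbf A^1_S\to R_S(\mathbf A^1_{S_0})$ is a $\mathbf G_a$-torsor. Its target is therefore $0$-geometric and smooth over $S$. Cover $X$ by opens $U_i$ as in (G3). Since $R_S$ preserves limits, each $R_S(U_i)$ is $0$-geometric and locally of finite presentation.

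The morphism $R_S(U_i)\to R_S(X)$ is an open immersion: its pullback along $x:T_0\to X$ is the complement in $T$ of the closed set $T_0\smallsetminus x^{-1}(U_i)$. Open immersions are $0$-representable, so (G1) applies.

*The case $n\ge0$.* Cover $X$ by smooth $(n-1)$-representable morphisms $U_i\to X$ with $U_i$ affine. The previous case applies to each $R_S(U_i)$. By induction the covering morphisms $R_S(U_i)\to R_S(X)$ are smooth and $(n+1)$-representable, so (G1) applies again. In both cases finite presentation can be checked on the cover. ∎

### 1.4. The deformation

For $f:X\to Y$ quasi-smooth, put
$$D_f=R(X)\times_{R(Y)}(Y\times\mathbf A^1).$$
Then $f\times\mathrm{id}$ factors as
$$X\times\mathbf A^1\xrightarrow{\ \tilde f\ }D_f\xrightarrow{\ q\ }Y\times\mathbf A^1.$$
This is functorial in $f$ and commutes with base change on $Y$. By Lemma 1.1, $D_f$ is Artin and $q$ is quasi-smooth.

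**Proposition 1.2.**

(a) *The morphism $q$ is invertible over $\mathbf G_m$, so $\tilde f_1=f$. The fibre $\tilde f_0$ is the zero section of $N_f$, naturally in $f$.*

(b) *We have $L_{\tilde f}\simeq p^*L_f$. Thus $\tilde f$ is quasi-smooth, and it is smooth if $f$ is.*

(c) *If $f$ is the zero section of $N(L)$, then $\tilde f\simeq f\times\mathrm{id}_{\mathbf A^1}$, by an isomorphism which is the identity at $t=1$.*

(d) *For $g:Y\to Z$ quasi-smooth, there is a cartesian square*
$$\begin{array}{ccc}D_f&\xrightarrow{\ h\ }&D_{gf}\\ {\scriptstyle q}\downarrow&&\downarrow{\scriptstyle r}\\ Y\times\mathbf A^1&\xrightarrow{\ \tilde g\ }&D_g,\end{array}\qquad\text{with}\quad h\tilde f=\widetilde{gf}.$$

*Proof.* (a) If $t$ is invertible on $T$, then $T_0$ is empty. If $T$ lies over $0$, then $\iota$ is the projection of the trivial square-zero extension of $T$ by $\mathcal O_T[1]$. Given $y:T\to Y$, a lift of $y\iota$ to $X$ then consists of a lift $x$ of $y$ and a derivation $x^*L_f\to\mathcal O_T[1]$. The morphism $\tilde f_0$ selects the zero derivation.

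(b) By Lemma 1.1, the differential of $\tilde f$ over $Y\times\mathbf A^1$ at $x:T\to X$ is the unit $x^*\mathbb T_f\to\iota_*\iota^*x^*\mathbb T_f$. Its fibre is $x^*\mathbb T_f$ by (1.a).

(c) A point of $D_f$ over $x:T\to X$ is a map $v:x^*L[-1]\to\mathcal O_T$ with a null-homotopy of its composite to $\iota_*\mathcal O_{T_0}$. By (1.a) this is the same as a map $w:x^*L[-1]\to\mathcal O_T$, with $v=tw$. The morphism $\tilde f$ is given by $w=0$.

(d) By definition, $D_{gf}\simeq R(X)\times_{R(Y)}D_g$. ∎

In case (c), the fibre at $0$ gives the canonical identification $N_f\simeq N(L)$ that is implicit in Theorem A(1).

## 2. Bivariant classes

### 2.1. Definition and basic operations

For $f:X\to Y$ locally of finite type, write $\omega_f=f^!\mathbf 1_Y$. A *class on $f$ with twist* $P\in\mathbf D(X)$ is a morphism $c:P\to\omega_f$, or equivalently $f_!P\to\mathbf 1_Y$. A dot denotes ordinary composition of morphisms. There are two basic operations.

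*Pullback.* Suppose $f':X'\to Y'$ maps to $f$ by a classically cartesian square, with sides $u:X'\to X$ and $b:Y'\to Y$. Then $b^*c$ is the class $f'_!u^*P\simeq b^*f_!P\to\mathbf 1_{Y'}$.

*Product.* If $d:Q\to\omega_g$ is a class on $g:Y\to Z$, then $c\circ d$ is the class
$$P\otimes f^*Q\longrightarrow\omega_f\otimes f^*\omega_g\longrightarrow f^!\omega_g=\omega_{gf}.$$
The second arrow comes from the projection formula. It is an isomorphism whenever $\omega_g$ is $\otimes$-invertible.

By (A1), pullback is transitive and commutes with products. For $e:P'\to\mathbf 1_X$, we write $e\cap c$ for $c\otimes e:P\otimes P'\to\omega_f$.

### 2.2. Thom twists

Let $L$ be perfect of Tor-amplitude $\le1$, and put $\mathbf 1\langle L\rangle=\omega_0$ for the zero section $0:X\to N(L)$. The *Thom class* $\theta_L$ is the identity of $\omega_0$, viewed as a class on the zero section.

Since $\pi$ is smooth, the product map $\omega_0\otimes0^*\omega_\pi\to\mathbf 1$ is an isomorphism. By (A2), the object $\mathbf 1\langle L\rangle$ is therefore invertible and commutes with base change on $X$, as does $\theta_L$.

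An exact triangle $L'\to L\to L''$ of such complexes gives a cartesian square
$$\begin{array}{ccc}N(L'')&\xrightarrow{\ \alpha\ }&N(L)\\ {\scriptstyle\pi}\downarrow&&\downarrow{\scriptstyle\beta}\\ X&\xrightarrow{\ 0\ }&N(L').\end{array}$$
The morphism $\beta$ is smooth, because its cotangent complex is pulled back from $L''[-1]$. By (A2), $\beta^*\theta_{L'}$ is an isomorphism onto $\omega_\alpha$. Hence $\theta_{L''}\circ\beta^*\theta_{L'}$ is an isomorphism
$$\mathbf 1\langle L''\rangle\otimes\mathbf 1\langle L'\rangle\simeq\mathbf 1\langle L\rangle.$$
This is the usual additivity of Thom twists, and we use it to identify the two sides. Thus
$$\theta_{L''}\circ\beta^*\theta_{L'}=\theta_L.\tag{2.a}$$

For $E$ finite locally free, $N(E[1])$ is the vector bundle $\mathbf V_X(E)$. Its zero section is a closed immersion, so the self-intersection square is classically cartesian. The *Euler class* is the pullback
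$$e(E)=0^*\theta_{E[1]}:\mathbf 1\langle E[1]\rangle\to\mathbf 1.$$

### 2.3. Cospecialization

Call $K\in\mathbf D(Y\times\mathbf A^1)$ *generically constant* if its restriction to $Y\times\mathbf G_m$ is pulled back from $Y$.

**Lemma 2.1.** *For $K$ generically constant and $P\in\mathbf D(Y)$, restriction to $t=0$ is an equivalence*
$$\operatorname{Maps}(p^*P,K)\simeq\operatorname{Maps}(P,K_0).$$

*Proof.* We must show that $p_*K\to K_0$ is invertible. By (A3) its fibre is $p_*j_!j^*K$, where $j$ is the inclusion of $Y\times\mathbf G_m$. This depends only on $j^*K$, so we may assume $K=p^*Q$. The claim then follows from (A4). ∎

In particular, the identity of $K_0$ extends uniquely to a morphism $\varepsilon:p^*K_0\to K$. Define
$$\operatorname{cosp}_K=\varepsilon_1:K_0\to K_1.$$
By uniqueness, this commutes with inverse image along any $Y'\to Y$.

Any morphism $w:p^*P\to K$ agrees with $\varepsilon\cdot p^*w_0$ at $t=0$, hence everywhere by the lemma. This gives a canonical homotopy
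$$w_1\simeq\operatorname{cosp}_K\cdot\,w_0.\tag{2.b}$$

## 3. Fundamental classes

### 3.1. Construction

Let $f:X\to Y$ be quasi-smooth.

**Construction 3.1.** Put $K=q_!\mathbf 1_{D_f}$. By Proposition 1.2(a) and base change, $K$ is generically constant, with $K_0=(q_0)_!\mathbf 1_{N_f}$ and $K_1=\mathbf 1_Y$. The *fundamental class* $[f]$ is the composite
$$f_!\mathbf 1\langle L_f\rangle=(q_0)_!\,0_!\,0^!\mathbf 1_{N_f}\xrightarrow{\ \text{counit}\ }K_0\xrightarrow{\ \operatorname{cosp}_K\ }\mathbf 1_Y.$$
It induces the Gysin transformation
$$\operatorname{gys}_f:\mathbf 1\langle L_f\rangle\otimes f^*(-)\to\omega_f\otimes f^*(-)\to f^!(-).$$

**Proposition 3.2 (Rigidity).** *Let $P\in\mathbf D(X)$, and let $c$ be a class on $\tilde f$ with twist $p^*P$. Its fibres $c_0:P\to\mathbf 1\langle L_f\rangle$ and $c_1:P\to\omega_f$ are related by a canonical homotopy*
$$c_1\simeq[f]\cdot c_0.$$

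*Proof.* Apply $q_!$ to $c:\tilde f_!p^*P\to\mathbf 1$. Since $q\tilde f=f\times\mathrm{id}$, we obtain a morphism $w:p^*f_!P\to K$. By base change, $w_1$ is $c_1$, while $w_0$ is $f_!(c_0)$ followed by the counit of Construction 3.1. Now apply (2.b). ∎

### 3.2. Properties

**Proposition 3.3.** *The classes $[f]$ satisfy base change and normalization.*

*Proof.* The stack $D_f$, the object $K$, the Thom class and cospecialization all commute with base change on $Y$. Hence so does $[f]$.

If $f$ is the zero section of $N(L)$, then $\tilde f=f\times\mathrm{id}$ by Proposition 1.2(c). Apply rigidity to the constant class $p^*\theta_L$, both of whose fibres are the identity. ∎

**Lemma 3.4.** *There is a canonical class $\Theta_f$ on $\tilde f$, with twist $p^*\mathbf 1\langle L_f\rangle$, whose fibres are $\theta_{L_f}$ at $0$ and $[f]$ at $1$.*

*Proof.* By Proposition 1.2(b), the class $[\tilde f]$ is defined and has twist $p^*\mathbf 1\langle L_f\rangle$. By Proposition 3.3, its fibre $[\tilde f]_0$ is the fundamental class of a zero section, and so is invertible. Put
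$$\Theta_f=[\tilde f]\cdot p^*\bigl([\tilde f]_0\bigr)^{-1}.$$
Its fibre at $0$ is the identity $\theta_{L_f}$. By rigidity its fibre at $1$ is $[f]$. ∎

**Theorem 3.5 (Functoriality).** *For quasi-smooth $f:X\to Y$ and $g:Y\to Z$, we have $[f]\circ[g]\simeq[gf]$. The twists are identified by the triangle $f^*L_g\to L_{gf}\to L_f$.*

*Proof.* In the square of Proposition 1.2(d), $r^*\Theta_g$ is a class on $h$. Hence
$$c=\Theta_f\circ r^*\Theta_g$$
is a class on $h\tilde f=\widetilde{gf}$, with twist $p^*\bigl(\mathbf 1\langle L_f\rangle\otimes f^*\mathbf 1\langle L_g\rangle\bigr)$.

At $t=1$, the morphism $r$ is the identity of $Z$, so $c_1\simeq[f]\circ[g]$.

At $t=0$, use the notation of §2.2 for the given triangle. By Proposition 1.2(a), we have $h_0=\alpha$, and $r_0$ is $\beta$ followed by the projection $N(f^*L_g)\to N_g$. Therefore
$$c_0\simeq\theta_{L_f}\circ\beta^*\theta_{f^*L_g}=\theta_{L_{gf}}$$
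by (2.a). Rigidity gives $c_1\simeq[gf]$. ∎

**Theorem 3.6 (Uniqueness).** *Any family of classes $\{f\}:\mathbf 1\langle L_f\rangle\to\omega_f$ satisfying normalization and base change agrees with $[f]$ up to homotopy. The same holds for a family defined only on smooth morphisms.*

*Proof.* By Proposition 1.2(b), the classes $\{\tilde f\}$ and $[\tilde f]$ are defined in either case, and they have the same constant twist. They agree at $0$ by normalization. By rigidity they agree at $1$, where they are $\{f\}$ and $[f]$. ∎

**Theorem 3.7 (Poincaré duality).** *If $f$ is smooth, then $[f]$ and $\operatorname{gys}_f$ are invertible.*

*Proof.* Since $\tilde f$ is smooth, $W=\omega_{\tilde f}$ is invertible and commutes with base change. Hence $W_0=\mathbf 1\langle L_f\rangle$, and both $W$ and $W^{-1}$ are generically constant on $X\times\mathbf A^1$.

Lemma 2.1 provides a morphism $\varepsilon:p^*W_0^{-1}\to W^{-1}$ which is the identity at $0$. Then $\Theta_f\otimes\varepsilon$ is an endomorphism of $\mathbf 1$ which is the identity at $0$. By the same lemma it is the identity.

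Factor $\Theta_f\otimes\varepsilon$ in both orders. As all the objects involved are invertible, $\Theta_f$ has both a section and a retraction. So it is invertible, and so is its fibre $[f]$. The statement for $\operatorname{gys}_f$ follows from (A2). ∎

**Theorem 3.8 (Excess intersection).** *Consider a classically cartesian square*
$$\begin{array}{ccc}X'&\xrightarrow{\ g\ }&Y'\\ {\scriptstyle u}\downarrow&&\downarrow{\scriptstyle b}\\ X&\xrightarrow{\ f\ }&Y\end{array}$$
*with $f$ and $g$ quasi-smooth. Suppose that the fibre $E$ of $u^*L_f[-1]\to L_g[-1]$ is finite locally free. Then*
$$b^*[f]\simeq e(E)\cap[g].$$

*Proof.* By base change we may assume that $b$ is the identity. Then $u$ is an isomorphism on classical truncations, and $L_u\simeq E[2]$.

We first show that the induced morphism $v:D_g\to D_f$ is a monomorphism on classical points. If $T$ is classical, then $T_0$ is a square-zero extension of its truncation by $M[1]$, with $M$ discrete. A morphism $T_0\to X$ lifts uniquely to $X'$ on the truncation. The extensions of this lift to $T_0$ form a space which is either empty or a torsor under the mapping space $\operatorname{Maps}(E[2],M[1])$. The latter is contractible, which proves the claim.

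It follows that the square $(u\times\mathrm{id},v):\tilde g\to\tilde f$ is classically cartesian. So $c=v^*\Theta_f$ is a class on $\tilde g$ with constant twist, and $c_1\simeq b^*[f]$.

To compute $c_0$, apply §2.2 to the triangle $E[1]\to u^*L_f\to L_g$. Here $\alpha$ is a closed immersion, so its classical pullback along itself is the identity of $N_g$. Using (2.a) and $\beta\alpha=0\pi$, we get
$$c_0\simeq\alpha^*\theta_{u^*L_f}\simeq\theta_{L_g}\circ\alpha^*\beta^*\theta_{E[1]}\simeq\theta_{L_g}\circ\pi^*e(E)\simeq e(E)\cap\theta_{L_g}.$$
Rigidity gives $c_1\simeq e(E)\cap[g]$. ∎

### 3.3. Grothendieck–Riemann–Roch

Let $F$ be an oriented ring coefficient, and let $f$ be quasi-smooth of relative virtual dimension $d$. The orientation provides a Thom class
$$\operatorname{th}^F:\mathbf 1(d)[2d]\to\mathbf 1\langle L_f\rangle\otimes f^*F,$$
which freely generates its target as an $F$-module. The oriented fundamental class is
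$$[f]^F=\operatorname{gys}_f(F)\cdot\operatorname{th}^F.$$

Let $\phi:F\to G$ be a ring morphism, with $G$ also oriented. The Todd class $\operatorname{Td}^\phi_f\in\mathrm H^0(X,G)^\times$ is defined by $\phi_*\operatorname{th}^F\simeq\operatorname{Td}^\phi_f\cap\operatorname{th}^G$.

**Theorem 3.9.** *We have $\phi_*[f]^F\simeq\operatorname{Td}^\phi_f\cap[f]^G$.*

*Proof.* The transformation $\operatorname{gys}_f$ is natural in the coefficient, and $\operatorname{gys}_f(G)$ is $G$-linear by the projection formula. Hence
$$\phi_*[f]^F\simeq\operatorname{gys}_f(G)\cdot\phi_*\operatorname{th}^F\simeq\operatorname{Td}^\phi_f\cap\bigl(\operatorname{gys}_f(G)\cdot\operatorname{th}^G\bigr).\qquad∎$$

This completes the proof of Theorem A. The formula $\tau_X(\mathcal O_X)=\operatorname{Td}_X\cap[X]$ is the case where $\phi$ is the Chern character, translated into G-theory as in [Kh1, §3.5].

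### 3.4. Comparison with Khan's construction

Nothing in this subsection is used above.

In [Kh1], Thom twists are indexed by K-theory. They are identified with ours through Poincaré duality for $\pi:N(L)\to X$ [Kh1, Ex. A.14]. Since $\pi\circ0=\mathrm{id}$, any family of classes which respects composition and agrees with that duality on $\pi$ satisfies our normalization. Theorem 3.6 therefore identifies $[f]$ with the duality isomorphism of [Kh1] when $f$ is smooth. It also shows that any family with the properties asserted in [Kh1] is ours.

For oriented $F$, the defining formula of [Kh1] can be recovered directly. The morphism $q$ is quasi-smooth of relative virtual dimension $0$. Its class restricts to $1$ over $\mathbf G_m$, and to $[f\pi]\simeq[\pi]\circ[f]$ over $0$.

Let $\gamma\in\mathrm C^{\mathrm{BM}}_\bullet(Y\times\mathbf G_m/Y;F)[-1]$ have boundary $1$ along $Y\times\{0\}$. Product with $[q]$ maps the localization triangle of $Y\times\mathbf A^1$ to that of $D_f$. Hence the boundary of $\gamma$ along $N_f\subset D_f$ is
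$$[q]_0\circ1\simeq\pi^![f].$$
This is the formula $[f]=(\pi^!)^{-1}\operatorname{sp}_{X/Y}(1)$ of [Kh1, §3.1]. In particular, the comparison with Behrend–Fantechi in [Kh1, §3.3] applies to our classes unchanged.

## Appendix A. The six operations

We use the following properties of the stable symmetric monoidal $\infty$-categories $\mathbf D(X)$.

- **(A1)** There are adjunctions $f^*\dashv f_*$ for all $f$, and $f_!\dashv f^!$ for $f$ locally of finite type. The functors $f_!$ satisfy base change and the projection formula, coherently with composition.
- **(A2)** For $f$ smooth, $\omega_f$ is $\otimes$-invertible and $\omega_f\otimes f^*\simeq f^!$. If $f'$ is the base change of a morphism $f$ along $b$, then the exchange map $u^*\omega_f\to\omega_{f'}$ is invertible when $f$ or $b$ is smooth.
- **(A3)** For a closed immersion $i$ with open complement $j$, the functor $i_*\simeq i_!$ is fully faithful, and $j_!j^*\to\mathrm{id}\to i_*i^*$ is an exact triangle.
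- **(A4)** The unit $\mathrm{id}\to p_*p^*$ is invertible.

By (A3), $\mathbf D(X)\simeq\mathbf D(X_{\mathrm{cl}})$. Base change therefore holds for all classically cartesian squares.

For the lisse extension of a topological weave, (A1) and (A2) are provided by [Kh2, §2.1 and Cor. 7.2.4]. Properties (A3) and (A4) are the localization and homotopy axioms on schemes. They pass to stacks because the functors involved commute with smooth inverse image, and smooth inverse images to schemes are jointly conservative.
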